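# A short proof of the Phong–Song–Sturm–Weinkove theorems on the Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phong, Song, Sturm and Weinkove proved two theorems on the Kähler–Ricci flow of a Fano manifold. If the K-energy is bounded below, the scalar curvature converges uniformly to a constant. If in addition $\bar\partial$ on vector fields has a uniform spectral gap, the flow converges exponentially to a Kähler–Einstein metric. We derive both theorems from one subsolution of the heat equation and one integral identity. The proof does not use Perelman's bounds on the Ricci potential and the scalar curvature. It also gives the endpoint $p=2$ of their integrability statement.

## 1. Introduction

Let $X$ be a compact Kähler manifold of dimension $n$ with $c_1(X)>0$. Let $\omega(t)=\frac i2 g_{j\bar k}\,dz^j\wedge d\bar z^k$ solve
$$\partial_t g_{j\bar k}=g_{j\bar k}-R_{j\bar k},\qquad \omega(0)=\omega_0\in\pi c_1(X).$$
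The solution exists for all $t\ge0$ [C]. Write $R=g^{j\bar k}R_{j\bar k}$ and $V=\int_X\omega_0^n$. The Mabuchi K-energy $\mathcal M$ is defined by $\delta\mathcal M=-V^{-1}\int_X\delta\phi\,(R-n)\,\omega_\phi^n$, where $\omega_\phi=\omega_0+\frac i2\partial\bar\partial\phi$. Let $\lambda_\omega$ be the lowest positive eigenvalue of $\bar\partial^\dagger\bar\partial$ on smooth $T^{1,0}$ vector fields. Consider the conditions
$$\text{(A)}\quad \inf_{\omega\in\pi c_1(X)}\mathcal M(\omega)>-\infty,\qquad\qquad \text{(S)}\quad \lambda:=\inf_{t\ge0}\lambda_{\omega(t)}>0 .$$

**Theorem 1.** *If* (A) *holds, then $\|R(t)-n\|_{C^0}\to0$ as $t\to\infty$, and*
$$\int_0^\infty\|R(t)-n\|_{C^0}^p\,dt<\infty\qquad\text{for every } p\ge2 .$$

**Theorem 2.**

*(i) If* (A) *and* (S) *hold, then $\omega(t)$ converges exponentially fast in $C^\infty$ to a Kähler–Einstein metric.*

*(ii) If $\omega(t)$ converges in $C^\infty$ to a Kähler–Einstein metric, then* (A) *and* (S) *hold.*

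*(iii) In particular, such convergence is always exponentially fast in $C^\infty$.*

### Previous proofs

These theorems are due to Phong, Song, Sturm and Weinkove [PSSW], with $p>2$ in Theorem 1. They build on work of Phong and Sturm [PS]. The proof in [PSSW] has five components:

1. Perelman's uniform bounds on the Ricci potential $u$, on $|\nabla u|$ and on $R$ (see [ST], or [JST] for a newer proof);
2. Perelman's noncollapsing theorem;
3. Futaki's weighted Poincaré inequality;
4. a smoothing lemma in several stages, after Bando [B];
5. an iteration over earlier times, leading to a differential-difference inequality.

Two later proofs of Theorem 2(i) remove the fifth component. Munteanu and Székelyhidi [MS] replace it by a chain of integral estimates for $\int u_{j\bar k}u_{\bar j}u_k$. They allow the K-energy to decrease logarithmically along the flow. Z. Zhang [Zz] replaces it by a spectral analysis of the weighted Laplacian, and weakens (A) to the vanishing of the Futaki invariant. These are the simplest proofs I know of, and both retain components 1–4. Their weaker hypotheses are not treated here.

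### What is new

The proof below uses none of the five components. Put $Y=V^{-1}\int_X|\nabla u|^2\omega^n=-\frac{d}{dt}\mathcal M$. We prove two facts that hold along every flow.

* **A linear estimate** (Proposition 4). Whenever $Y(t)\le\frac1{16}$,
$$\|\nabla u\|_{C^0}^2(t+1)+\|R-n\|_{C^0}^2(t+1)\le C\,Y(t).$$
This gives Theorem 1, including $p=2$. The earlier proofs pass through $\|u\|_{C^0}$ and lose a power in doing so. We never need decay of $u$ itself.

* **An identity** (Lemma 5):
$$\dot Y=-\frac1V\int_X\big(2|u_{jk}|^2+u_{\bar j\bar k}u_ju_k\big)\,\omega^n .$$
This is the formula for $\dot Y$ from [PS] after one more integration by parts, which removes both of its curvature terms. Under (A) and (S), the first term absorbs the second by Cauchy–Schwarz.

The linear estimate combines two known ideas. One is the $L^1$–$L^\infty$ bound for the heat equation along the Ricci flow, proved by Davies' method [D] as in Q. S. Zhang [Zq]. Jiang [J] used a version of it to bound $|\nabla u|$ and $R$ for short times. We include its proof. The other is Bando's combination of $|\nabla u|^2$ and $\Delta u$ [B]. We apply the $L^1$–$L^\infty$ bound to this combination, where [B] and [PSSW] apply the maximum principle.

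## 2. Notation and standard facts

Write $\int f=V^{-1}\int_X f\,\omega(t)^n$. Repeated indices are summed in a unitary frame, so $\Delta f=f_{j\bar j}$ and $|\nabla f|^2=f_jf_{\bar j}$. Constants $C$ do not depend on $t$.

The Ricci potential is defined by $u_{j\bar k}=g_{j\bar k}-R_{j\bar k}$. Its additive normalization plays no role. Put
$$\rho=R-n=-\Delta u,\qquad Y=\int|\nabla u|^2,\qquad \Box=\partial_t-\Delta-1 .$$
Since $\partial_tg_{j\bar k}=u_{j\bar k}$, we have
$$\partial_t\omega^n=-\rho\,\omega^n,\qquad \partial_tu=\Delta u+u+c(t),\qquad \frac{d}{dt}\mathcal M=-Y. \tag{1}$$
Differentiating the second equation and using Bochner's formula gives the usual identities
$$\Box|\nabla u|^2=-|u_{j\bar k}|^2-|u_{jk}|^2,\qquad \Box\rho=|u_{j\bar k}|^2\ge\frac{\rho^2}{n}. \tag{2}$$
By the last inequality and the maximum principle, $R\ge\min\{0,\min R(0)\}$.

We quote four standard facts.

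**(F1) Entropy monotonicity** ([P, §3]; see [T, Ch. 8]). *For all $t\ge0$, $0<\tau\le1$ and smooth $\psi>0$ with $\int\psi^2=1$,*
$$\int\psi^2\log\psi^2-\tau\int\big(4|\nabla\psi|^2+R\psi^2\big)\le C-n\log\tau .$$

To match conventions, let $g_{\mathbb R}(t)$ be the underlying Riemannian metric, scaled to have Laplacian $2\Delta$. The assertion is that Perelman's entropy $\mu(g_{\mathbb R}(t),\tau/2)$ is bounded below. The metrics $e^{-t}g_{\mathbb R}(t)$ solve Hamilton's Ricci flow in the time variable $(1-e^{-t})/2$. Monotonicity and scale invariance therefore give
$$\mu(g_{\mathbb R}(t),\tau/2)\ge\mu(g_{\mathbb R}(0),\tau_0/2),\qquad \tau_0=1-(1-\tau)e^{-t}\in(0,1].$$
The right side is bounded below by the logarithmic Sobolev inequality of the fixed initial metric.

**(F2) The Futaki invariant** [M]. *If* (A) *holds, then $\int Z(u)=0$ for every holomorphic vector field $Z$.*

Indeed, $\mathcal M$ is affine along the one-parameter group generated by $\operatorname{Re}Z$, with slope a nonzero multiple of $\operatorname{Re}\int Z(u)$. The same applies to $iZ$.

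**(F3) A priori estimates for the Monge–Ampère equation.**

(a) [Y] *If $\omega_\phi>0$, $\sup\phi=0$ and $|\log(\omega_\phi^n/\omega_0^n)|\le K$, then $|\phi|\le C(K,\omega_0)$.*

(b) [SzT, Prop. 2.1] *Let $\phi$ be a smooth solution of*
$$\dot\phi=\log(\omega_\phi^n/\omega_0^n)+\phi+u(0) \tag{3}$$
*with $|\phi|,|\dot\phi|\le K$ at time $0$. Then $\|\phi(T)\|_{C^k(\omega_0)}\le C_k$ for all $k$, where $T>0$ and $C_k$ depend only on $K$, $\omega_0$ and the fixed function $u(0)$.*

Equation (3) is the Kähler–Ricci flow written for potentials, and (b) is the parabolic form of Yau's higher-order estimates.

**(F4)** [BM], [B]. *If $X$ has a Kähler–Einstein metric, then* (A) *holds.*

Theorem 1 needs only (F1), which is also the starting point for components 1 and 2 above. Facts (F2) and (F4), and the higher-order estimates, are quoted in [PSSW] as well. The only input not used there is the classical estimate (F3)(a).

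## 3. The linear estimate and Theorem 1

**Lemma 3.** *Let $f$ be smooth on $X\times[t,t+2]$, with $(\partial_t-\Delta)f\le0$ and $f(t)\ge0$. Then*
$$\sup_Xf(t+s)\le C\int f(t)\qquad\text{for }1\le s\le2,$$
*where $C$ depends only on $\omega_0$.*

*Proof.* Compare $f$ with the solution of the heat equation having initial value $f(t)+\delta$, and let $\delta\downarrow0$. We may thus assume that $f>0$ and $\partial_tf=\Delta f$. Then $\sup f$ is nonincreasing, so it suffices to treat $s=1$.

For $0\le r<1$ put $q=1/(1-r)$ and $\tau=r(1-r)$. At time $t+r$ put
$$N(r)=\Big(\int f^q\Big)^{1/q},\qquad \psi=(f/N)^{q/2}.$$
Then $\int\psi^2=1$. Also $q'=q^2$, $(q-1)/q^2=\tau$ and $1/q=\tau+(1-r)^2$. Differentiating and integrating by parts, we find for $0<r<1$
$$
\begin{aligned}
(\log N)'&=\frac{q'}{q^2}\int\psi^2\log\psi^2-\frac{4(q-1)}{q^2}\int|\nabla\psi|^2+\frac1q\int(n-R)\psi^2\\
&=\int\psi^2\log\psi^2-\tau\int\big(4|\nabla\psi|^2+R\psi^2\big)+n(1-r)-(1-r)^2\int R\psi^2\\
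&\le C-n\log\big(r(1-r)\big).
\end{aligned}
$$
The last line uses (F1) and the lower bound for $R$, and it is integrable over $(0,1)$. Since $N(0)=\int f(t)$ and $N(r)\to\sup f(t+1)$ as $r\to1$, the lemma follows. ∎

**Proposition 4.** *There is a constant $C=C(\omega_0)$ such that, for all $t\ge0$ and $1\le s\le2$,*
$$\|\nabla u\|_{C^0}^2(t+s)\le C\,Y(t), \tag{4}$$
$$\|R-n\|_{C^0}^2(t+s)\le C\,Y(t)\qquad\text{if } Y(t)\le\tfrac1{16}. \tag{5}$$

*Proof.* Fix $t$ and a real number $\varepsilon$ with $|\varepsilon|\le\frac14$. At time $t+s$, for $0\le s\le2$, put
$$F=|\nabla u|^2+\varepsilon s\rho .$$
Since $1-\varepsilon s\ge\frac12$, the identities (2) give
$$\Box F\le-(1-\varepsilon s)|u_{j\bar k}|^2+\varepsilon\rho\le-\frac{\rho^2}{2n}+\varepsilon\rho\le\frac{n\varepsilon^2}{2}.$$
So $e^{-s}F-n\varepsilon^2s/2$ is a subsolution of the heat equation, equal to $|\nabla u|^2$ at $s=0$. By Lemma 3,
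$$|\nabla u|^2+\varepsilon s\rho\le C\big(Y(t)+\varepsilon^2\big)\qquad\text{at time } t+s,\quad 1\le s\le2 .$$
Taking $\varepsilon=0$ gives (4). Taking $\varepsilon=\pm\sqrt{Y(t)}$ gives (5) when $Y(t)>0$. When $Y(t)=0$, (4) shows that $u(t+s)$ is constant, so $\rho(t+s)=0$. ∎

**Proof of Theorem 1.** By (1) and (A), $\int_0^\infty Y\,dt<\infty$. Averaging (4) over starting times in $[t,t+1]$ gives
$$Y(t+2)\le\|\nabla u\|_{C^0}^2(t+2)\le C\int_t^{t+1}Y(t')\,dt'\longrightarrow0 . \tag{6}$$
So (5) applies for all large $t$, and $\|R-n\|_{C^0}^2(t+1)\le C\,Y(t)$. Hence $\|R-n\|_{C^0}$ tends to zero and lies in $L^2(0,\infty)$. Being bounded, it lies in $L^p(0,\infty)$ for every $p\ge2$. ∎

## 4. The identity and Theorem 2

Let $\nabla^{1,0}u=g^{j\bar k}u_{\bar k}\,\partial_j$, and put
$$D=\int|u_{jk}|^2=\int|\bar\partial\nabla^{1,0}u|^2 .$$

**Lemma 5.** *Along the flow, $\displaystyle \dot Y=-2D-\int u_{\bar j\bar k}u_ju_k$.*

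*Proof.* Let $B=\int u_{j\bar k}u_{\bar j}u_k$, which is real. Using (1) to differentiate the inverse metric, the function $u$ and the volume form, we get
$$\dot Y=-B+2\operatorname{Re}\int(\Delta u+u)_j\,u_{\bar j}+\int|\nabla u|^2\Delta u .$$
The Ricci identity reads
$$\nabla_{\bar k}u_{jk}=(\Delta u)_j+R_{j\bar k}u_k=(\Delta u+u)_j-u_{j\bar k}u_k .$$
Multiplying by $u_{\bar j}$ and integrating gives $\int(\Delta u+u)_j\,u_{\bar j}=B-D$. Hence
$$\dot Y=-2D+B+\int|\nabla u|^2\Delta u .$$
The lemma now follows from
$$0=\int\nabla_{\bar k}\big(|\nabla u|^2u_k\big)=B+\int u_{\bar j\bar k}u_ju_k+\int|\nabla u|^2\Delta u .\qquad∎$$

**Proof of Theorem 2(i).**

*Exponential decay.* By (F2), $\nabla^{1,0}u$ is $L^2$-orthogonal to the holomorphic vector fields. So (S) gives $D\ge\lambda Y$. By Lemma 5 and Cauchy–Schwarz,
$$\dot Y\le-2D+\|\nabla u\|_{C^0}\sqrt{DY}\le-\big(2-\lambda^{-1/2}\|\nabla u\|_{C^0}\big)D . \tag{7}$$
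By (6), $\|\nabla u\|_{C^0}\to0$. Thus $\dot Y\le-\lambda Y$ for large $t$, and Proposition 4 yields
$$\|\nabla u\|_{C^0}+\|R-n\|_{C^0}\le Ce^{-\lambda t/2}. \tag{8}$$

*Uniform bounds.* Since $\partial_t\log(\omega^n/\omega_0^n)=n-R$, (8) shows that $\log(\omega(t)^n/\omega_0^n)$ is uniformly bounded. Write $\omega(t)=\omega_{\phi_t}$ with $\sup\phi_t=0$. By (F3)(a), $\phi_t$ is uniformly bounded.

As in [GPS], restart (3) from $\phi_t$. The initial values of $\phi$ and $\dot\phi$ are bounded independently of $t$. By (F3)(b), $\omega(t+T)$ therefore has a potential bounded in every $C^k(\omega_0)$, uniformly in $t$. Together with the lower bound on the volume form, this shows that the metrics $\omega(t)$ are uniformly equivalent to $\omega_0$. Since $u$ equals the right side of (3) up to a constant, $du$ is also bounded in every $C^k(\omega_0)$.

*Convergence.* Interpolation on the fixed manifold $(X,\omega_0)$ and (8) give
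$$\|du\|_{C^k}\le C_k\|du\|_{C^0}^{1/2}\|du\|_{C^{2k}}^{1/2}\le C_k'\,e^{-\lambda t/4}.$$
So $\partial_tg_{j\bar k}=u_{j\bar k}=g_{j\bar k}-R_{j\bar k}$ decays exponentially in every $C^k$. Therefore $g(t)$ converges exponentially fast in $C^\infty$. The limit is positive definite by uniform equivalence, and it satisfies $R_{j\bar k}=g_{j\bar k}$. ∎

**Proof of Theorem 2(ii) and (iii).** Suppose the flow converges in $C^\infty$ to a Kähler–Einstein metric. Then (A) holds by (F4).

Let $\mathfrak h$ be the space of holomorphic vector fields. We have
$$\lambda_\omega=\inf_{W\notin\mathfrak h}\ \frac{\|\bar\partial W\|_{L^2(\omega)}^2}{\inf_{Z\in\mathfrak h}\|W-Z\|_{L^2(\omega)}^2},$$
where $W$ ranges over smooth $T^{1,0}$ vector fields. Neither $\bar\partial$ nor $\mathfrak h$ depends on the metric, and the metrics of a convergent flow are uniformly equivalent to $\omega_0$. Hence $\lambda_{\omega(t)}\ge C^{-1}\lambda_{\omega_0}>0$, which is (S). This proves (ii). Part (iii) follows from (i) and (ii). ∎

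**Remark.** The proof also gives an explicit rate. For large $t$, (7) implies
$$\dot Y\le-\big(2\lambda-\sqrt\lambda\,\|\nabla u\|_{C^0}\big)Y,$$
and $\|\nabla u\|_{C^0}$ is integrable in time by (8). Hence $Y\le Ce^{-2\lambda t}$. By Proposition 4, conditions (A) and (S) therefore imply
$$\|\nabla u\|_{C^0}+\|R-n\|_{C^0}\le Ce^{-\lambda t},\qquad \lambda=\inf_{t\ge 0}\lambda_{\omega(t)} .$$
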